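\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ld}{ld}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{constr}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Absolutely Koszul algebras]{Absolutely Koszul algebras without the
Backelin--Roos property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove two rank criteria for graded algebras with radical cube zero, one for
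absolute Koszulness and one for the Backelin--Roos property. They yield, over
every field, an absolutely Koszul algebra that is not the image of a complete
intersection under a Golod homomorphism. This answers a question of Conca,
Iyengar, Nguyen and R\"omer. We also construct, for each $s$, an absolutely
Koszul algebra that is not generalized Golod of level at most $s$.
\end{abstract}

\maketitle

\section{Introduction}

The linearity defect of a module, introduced by Herzog and Iyengar in
\cite{HI}, is the last homological degree in which the linear part of its
minimal free resolution has homology. Over a polynomial ring it vanishes exactly
for the componentwise linear modules. Following \cite{IR}, an algebra is called
\emph{absolutely Koszul} if all its finitely generated modules have finite
linearity defect. This has strong consequences. For instance, the Poincar\'e
series of all these modules are rational and have a common denominator
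\cite{HI}. Examples of Roos \cite{Ro} show that Koszul algebras need not behave
in this way.

The main source of absolutely Koszul algebras is \cite[Theorem 5.9]{HI}. A ring
has the \emph{Backelin--Roos property} if it is the image of a complete
intersection under a Golod homomorphism, and the theorem says that Koszul
algebras with this property are absolutely Koszul. The property has been
established for local rings with $\mm^3=0$ that have a Conca generator
\cite{AIS}, for certain Veronese rings and for universally Koszul monomial
algebras \cite{CINR}, and for Koszul algebras with $\dim R_2\le 3$ \cite{AS}.
Conca, Iyengar, Nguyen and R\"omer \cite{CINR} left open whether it accounts for
all examples.

\begin{quest}\label{q:main}
Does every absolutely Koszul algebra have the Backelin--Roos property?
\end{quest}

In this note we show that the answer is negative over every field, already for
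algebras with $\mm^3=0$.

Our approach has a parallel in the work of Nagel and R\"omer \cite{NR}. They test
componentwise linearity on the linear part of a resolution, and for
determinantal ideals they reduce its acyclicity to a rank condition on one
matrix of linear forms (see \cite[Theorem 2.9 and Proposition 4.5]{NR}). In
Section~\ref{sec:criteria} we show that, if $\mm^3=0$, a rank condition on one
matrix of linear forms controls the linear parts of the resolutions of all
modules. We call a matrix satisfying it a \emph{Conca matrix}, since in size one
it is a Conca generator in the sense of \cite{Co,AIS}. Any Conca matrix forces
absolute Koszulness (Theorem~\ref{thm:abs}). Over an infinite field, a Koszul
algebra with $\mm^3=0$ has the Backelin--Roos property precisely if it has a
Conca matrix that is a matrix factorization of a quadric
(Theorem~\ref{thm:BR}).

The proof of the first criterion follows the copies of the residue field that
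split off syzygy modules, a method that goes back to Lescot \cite{Le}. Its Koszul
dual is close to the coherence arguments in \cite{Pi} and \cite{JL}, which use a
ring of flat dimension at most one to bound the rank of a kernel.

In Section~\ref{sec:trivial} we separate the two criteria. The result is an
explicit absolutely Koszul algebra with Hilbert series $1+49t+45t^2$ that lacks
the Backelin--Roos property (Theorem~\ref{thm:example}). It is built from a
matrix modelled on one that Derksen and Makam \cite{DM} use for lower bounds in
invariant theory.

One might hope to repair Question~\ref{q:main} by passing to the generalized
Golod rings of Avramov \cite{Av94}. These are filtered by a level, and rings with
the Backelin--Roos property have level at most two. In Section~\ref{sec:level} we
prove that no fixed level is enough (Theorem~\ref{thm:level}). The growth
argument used there is inspired by Elek's work \cite{El} on amenable skew fields.

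All our examples are Artinian and have large socle. This suggests the following
problem.

\begin{quest}
Is there an absolutely Koszul domain, or an absolutely Koszul Gorenstein algebra,
without the Backelin--Roos property?
\end{quest}

\section{Criteria}\label{sec:criteria}

Throughout, $k$ is an arbitrary field, and unadorned tensor products are taken
over $k$. A \emph{short algebra} is a commutative standard graded $k$-algebra
$R=k\oplus R_1\oplus R_2$ with $R_1\ne0$. It is an Artinian local ring with
maximal ideal $\mm=R_1\oplus R_2$. We fix a basis $e_1,\dots,e_n$ of $R_1$ and
put $r=\dim_k R_2$. Modules over $R$ are finitely generated, but they need not be
graded.

Let $F$ be the minimal free resolution of an $R$-module $M$, and write $\Omega M$
for the first syzygy module. The \emph{linear part} $F^{\lin}$ is the associated
graded complex of the filtration $(\mm^{j-i}F_i)_j$ of $F$, and
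\[
\ld M=\sup\{i : H_i(F^{\lin})\ne0\},
\]
with $\ld 0=0$. Three facts are immediate from this definition. A graded module
with a linear resolution has linearity defect zero. The linearity defect of a
direct sum is the maximum of those of its summands. Finally,
$\ld M\le\ld\Omega M+1$.

For a noetherian local ring $Q$ with residue field $k$ we set
$P^Q_M(t)=\sum_i\dim_k\Tor^Q_i(M,k)\,t^i$. A surjection $Q\to R$ is \emph{Golod}
if
\begin{equation}\label{eq:golod}
P^R_k(t)=\frac{P^Q_k(t)}{1+t-tP^Q_R(t)}.
\end{equation}
In the Backelin--Roos property we allow $Q$ to be any local complete
intersection. This includes the graded version, because Poincar\'e series do not
change upon localizing at the graded maximal ideal.

\begin{defn}
Let $V\neq0$ be a finite-dimensional vector space over an extension field
$\kappa$ of $k$. An element $A=\sum_j e_j\otimes A_j$ of
$R_1\otimes\End_\kappa(V)$ acts on $M\otimes V$, for every $R$-module $M$, by
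$m\otimes v\mapsto\sum_j e_jm\otimes A_jv$. We call $A$ a \emph{Conca matrix} of
$R$ if
\[
A^2=0 \ \text{ in } R_2\otimes\End_\kappa(V)
\qquad\text{and}\qquad
A(R_1\otimes V)=R_2\otimes V .
\]
We say that $A$ is \emph{of Clifford type} if all the operators $A_j^2$ and
$A_iA_j+A_jA_i$ are scalars.
\end{defn}

Thus $A$ is of Clifford type if its square, computed over the polynomial ring
$\kappa[e_1,\dots,e_n]$, is a quadric times the identity. In particular, the
condition does not depend on the basis of $R_1$.

Fix a Conca matrix $A$. For a graded module $M=M_0\oplus M_1$ that is generated
by $M_0$, put
\[
\delta(M)=\dim_\kappa\coker(A\colon M_0\otimes V\to M_1\otimes V).
\]
This number bounds the nonlinear syzygies of $M$.

\begin{lem}\label{lem:delta}
For $M$ as above there is an isomorphism
$\Omega M\cong M'(-1)\oplus k(-2)^s$, where $M'=M'_0\oplus M'_1$ is generated by
$M'_0$ and
\[
\delta(M')+s\dim_\kappa V\le\delta(M).
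\]
\end{lem}

\begin{proof}
Let $G=R\otimes M_0$, and let $N=\Omega M$ be the kernel of $G\to M$. Then
$N=N_1\oplus N_2$ with $N_2=G_2$. Define $M'$ by $M'(-1)=N_1\oplus R_1N_1$. A
vector space complement of $R_1N_1$ in $N_2$ is a direct summand $k(-2)^s$ of
$N$. This gives the decomposition. It also shows that
\[
D=(G_2\otimes V)/A(N_1\otimes V)
\]
has dimension $\delta(M')+s\dim_\kappa V$.

By hypothesis, $A$ maps $G_1\otimes V$ onto $G_2\otimes V$. Hence it induces a
surjection from $M_1\otimes V=(G_1/N_1)\otimes V$ to $D$. Since $A^2=0$, this
surjection vanishes on $A(M_0\otimes V)$. Therefore $\dim_\kappa D\le\delta(M)$.
\end{proof}

\begin{thm}\label{thm:abs}
A short algebra that has a Conca matrix is Koszul and absolutely Koszul.
\end{thm}

\begin{proof}
Let $M=M_0\oplus M_1$ be generated by $M_0$. Put $M^{(0)}=M$, and apply
Lemma~\ref{lem:delta} repeatedly to get
\[
\Omega M^{(i)}\cong M^{(i+1)}(-1)\oplus k(-2)^{s_i}
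\qquad\text{with}\qquad
\sum_{i\ge0}s_i\le\frac{\delta(M)}{\dim_\kappa V}.
\]
For $M=k$ we have $\delta(M)=0$, so all $s_i$ vanish. Thus $k$ has a linear
resolution, that is, $R$ is Koszul.

In general there is an integer $h$ with $s_i=0$ for $i\ge h$. Then $M^{(h)}$ has
a linear resolution. Up to shifts, $\Omega^hM$ is the direct sum of $M^{(h)}$ and
of modules $\Omega^jk$ with $j\ge0$. Each summand has a linear resolution, so
$\ld M\le h$.

Now let $L$ be any $R$-module. Then $M=\Omega L$ is annihilated by $\mm^2$. Take
$M_1=\mm M$, and let $M_0$ be a vector space complement of $M_1$ in $M$. This
makes $M$ a graded module generated by $M_0$. We conclude that
$\ld L\le\ld M+1<\infty$.
\end{proof}

We turn to the Backelin--Roos property. The first step translates
\eqref{eq:golod} into a statement about connecting maps. It is a special case of
the characterizations of Golod homomorphisms due to Levin and Avramov (see
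\cite{Av86}), and we include a direct proof.

\begin{lem}\label{lem:golod}
Let $R$ be a short Koszul algebra, and let $Q\to R$ be a surjection from a
noetherian local ring. Consider the connecting maps
\begin{align*}
\alpha_i&\colon\Tor_i^Q(k,k)\to\Tor_{i-1}^Q(\mm,k),\\
\beta_i&\colon\Tor_i^Q(\mm/\mm^2,k)\to\Tor_{i-1}^Q(\mm^2,k)
\end{align*}
of the sequences $0\to\mm\to R\to k\to0$ and $0\to\mm^2\to\mm\to\mm/\mm^2\to0$.
Then $Q\to R$ is Golod if and only if $\alpha_i$ is injective and $\beta_i$ is
surjective for all $i\ge1$.
\end{lem}

\begin{proof}
Put $b=P^Q_k(t)$, $u=\sum_{i\ge1}(\dim\ker\alpha_i)t^i$ and
$v=\sum_{i\ge1}(\dim\coker\beta_i)t^i$. Since $\mm/\mm^2\cong k^n$ and
$\mm^2\cong k^r$, we have
\[
\sum_{i\ge1}(\rank\alpha_i)t^i=b-1-u,\qquad
\sum_{i\ge1}(\rank\beta_i)t^i=rtb-v .
\]
The two long exact sequences give
\[
P^Q_R(t)=(1+n+r)b-(1+t^{-1})(b-1-u+rtb-v),
\]
and hence
\[
1+t-tP^Q_R(t)=b\,(1-nt+rt^2)-(1+t)(u+v).
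\]
As $R$ is Koszul, $P^R_k(t)=(1-nt+rt^2)^{-1}$. So \eqref{eq:golod} is equivalent
to $u+v=0$. The coefficients of $u$ and $v$ are nonnegative, and the claim
follows.
\end{proof}

For a complete intersection, the maps $\beta_i$ can be read off from the linear
part of Tate's resolution.

\begin{constr}\label{con:tate}
Let $(Q,\nn)$ be the quotient of a regular local ring $(Q',\nn')$ by a regular
sequence $f_1,\dots,f_c$ in $\nn'^2$. Choose minimal generators $g_1,\dots,g_m$
of $\nn'$, and write $f_l=\sum_i a_{li}g_i$ with $a_{li}\in\nn'$. By
\cite[Theorem 4]{Ta}, the minimal free resolution of $k$ over $Q$ is
\[
F=Q\langle X_1,\dots,X_m,Y_1,\dots,Y_c\rangle,\qquad
\partial=\sum_i g_i\partial_i+\sum_{l,i}a_{li}X_i\chi_l .
\]
Here the $X_i$ are exterior variables of degree one, and the $Y_l$ are divided
power variables of degree two. The operator $\partial_i$ is contraction with
respect to $X_i$, and $\chi_l$ lowers the exponent of $Y_l$ by one.

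We have $T=F\otimes_Qk=\Lambda\otimes\Gamma$, where $\Lambda$ is the exterior
algebra on the $X_i$ and $\Gamma$ is the divided power algebra on the $Y_l$. Note
that $\Gamma$ is a faithful module over the polynomial ring
$k[\chi]=k[\chi_1,\dots,\chi_c]$.

Suppose that $Q$ maps onto a short algebra $R$. The linear part of the
differential of $F\otimes_QR=R\otimes T$ has the form $\sum_je_j\otimes D_j$ with
\begin{equation}\label{eq:D}
D_j=\iota_j+\sum_l\lambda_{jl}\chi_l .
\end{equation}
Each $\iota_j$ is a $k$-linear combination of the $\partial_i$, and each
$\lambda_{jl}$ is left multiplication by a linear form in the $X_i$. From
$\partial^2=0$ we get $(\sum_je_j\otimes D_j)^2=0$. The direct sum of the maps
$\beta_i$ is
\[
\Theta=\sum_je_j\otimes D_j\colon\
R_1\otimes\Lambda\otimes\Gamma\longrightarrow R_2\otimes\Lambda\otimes\Gamma .
\]
We view $\Theta$ as a matrix with entries in $k[\chi]$ that acts on copies of
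$\Gamma$.
\end{constr}

\begin{thm}\label{thm:BR}
Let $R$ be a short Koszul algebra.
\begin{enumerate}
\item[(i)] If $R$ has the Backelin--Roos property, then it has a Conca matrix of
Clifford type.
\item[(ii)] If $k$ is infinite and $R$ has a Conca matrix of Clifford type, then
$R$ is the image of a quadric hypersurface under a Golod homomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $Q\to R$ be Golod, where $Q$ is a complete intersection. Since $R$ is
Artinian, we may replace $Q$ by its completion. Then Construction~\ref{con:tate}
applies, and $\Theta$ is surjective by Lemma~\ref{lem:golod}.

Let $\kappa$ be the fraction field of $k[\chi]$ and $V=\Lambda\otimes\kappa$.
Formula \eqref{eq:D} defines operators $A_j$ on $V$. Each of them is the sum of a
contraction and the multiplication by a linear form. Hence all $A_j^2$ and
$A_iA_j+A_jA_i$ are scalars. The element $A=\sum_je_j\otimes A_j$ has square zero
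because $\Gamma$ is faithful.

Suppose that $A(R_1\otimes V)\ne R_2\otimes V$. Then there is a nonzero row
vector $w$ over $k[\chi]$ with $w\Theta=0$. As $\Theta$ is onto, $w$ annihilates
$R_2\otimes\Lambda\otimes\Gamma$. This contradicts the faithfulness of $\Gamma$.
So $A$ is a Conca matrix.

(ii) Write $R=P/I$ with $P=k[e_1,\dots,e_n]$. Let $A$ be a Conca matrix of
Clifford type on a $\kappa$-vector space $V$. Over $P$ we have $A^2=f\cdot1$ for
some $f\in I_2\otimes\kappa$. Let $\Lambda$ be the exterior algebra on
$X_1,\dots,X_n$. For an $n\times n$ matrix $a=(a_{ij})$ over $\kappa$, define a
quadric and operators on $\Lambda\otimes\kappa$ by
\[
f_a=\sum_{i,j}a_{ij}e_ie_j,\qquad A(a)_j=\partial_j+\sum_ia_{ij}X_i .
\]
Then $A(a)=\sum_je_j\otimes A(a)_j$ satisfies $A(a)^2=f_a\cdot1$. Choose $a$ with
$f_a=f$. We claim that $A(a)$ is a Conca matrix.

Let $\varepsilon$ be an indeterminate, and let $\sigma$ act on $\Lambda^i$ by
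$(-1)^i$. The operators
\[
A'_j=\varepsilon\,\partial_j\otimes1+\sigma\otimes A_j
\]
on $V'=(\Lambda\otimes V)\otimes_\kappa\kappa(\varepsilon)$ have the same squares
and anticommutators as the $A_j$. Thus $V'$ and
$\Lambda\otimes\kappa(\varepsilon)$ are modules over the Clifford algebra $\Cl$
of $f$ over $\kappa(\varepsilon)$. This algebra is spanned by the $2^n$ ordered
squarefree monomials in its generators. Apply these monomials to
$X_1\cdots X_n$, and to $X_1\cdots X_n\otimes v$ for $v$ in a basis of $V$.
Looking at the terms of least degree in $\Lambda$, we see that this produces
bases of the two modules. Hence both are free over $\Cl$, and $V'$ is a direct
sum of copies of $\Lambda\otimes\kappa(\varepsilon)$.

The map from $R_1\otimes V'$ to $R_2\otimes V'$ given by $\sum_je_j\otimes A'_j$
is onto, because its specialization at $\varepsilon=0$ is onto. The claim
follows.

The matrices $a$ with $f_a\in I_2\otimes\kappa$ form a linear space defined over
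$k$. On this space, the surjectivity condition for $A(a)$ is open and nonempty.
The same holds for the condition $f_a\ne0$, since $I$ is a nonzero ideal
generated by quadrics. As $k$ is infinite, some $a$ with entries in $k$ satisfies
both.

Let $Q$ be the localization of $P/(f_a)$ at its graded maximal ideal. In
Construction~\ref{con:tate} we then have $c=1$, and we can take
\[
\partial=\sum_je_jD_j,\qquad D_j=\partial_j+\sum_ia_{ij}X_i\chi .
\]
At $\chi=1$ the matrix $\Theta$ has full row rank. So $\Theta\Theta'=g\cdot1$ for
some matrix $\Theta'$ over $k[\chi]$ and some $0\ne g\in k[\chi]$. The action of
$\chi$ on $\Gamma$ is surjective and locally nilpotent, so $g\Gamma=\Gamma$.
Therefore $\Theta$ is onto, and so are all the $\beta_i$.

Finally, let $i\ge1$ and let $z\in T_i$ satisfy $\alpha_i(z)=0$. The image of
$\alpha_i(z)$ in $\Tor_{i-1}^Q(\mm/\mm^2,k)$ is $\sum_je_j\otimes D_jz$. Hence
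all $D_jz$ vanish, and $1\otimes z$ is a cycle of $F=Q\otimes T$. It is then a
boundary, so it lies in $\nn F$, which forces $z=0$. By Lemma~\ref{lem:golod},
the map $Q\to R$ is Golod.
\end{proof}

\section{Trivial extensions}\label{sec:trivial}

We now apply both criteria to a family of algebras for which they become rank
conditions on a single linear matrix.

\begin{constr}\label{con:ring}
Let $X$ be a $p$-dimensional $k$-vector space with basis $(x_j)$. Let
$\mu_j\colon Y\to Z$ be linear maps of finite-dimensional $k$-vector spaces such
that $Z=\sum_j\mu_j(Y)$. We record these data as the matrix of linear forms
$\mu=\sum_jx_j\mu_j$. For $q\ge1$, define a short algebra $R=R(\mu,q)$ by
\[
R_1=X\oplus Y^q,\qquad R_2=Z^q,\qquad X\cdot X=0,\qquad Y^q\cdot Y^q=0,
\]
and $x_j\cdot(y_1,\dots,y_q)=(\mu_j(y_1),\dots,\mu_j(y_q))$. It is the trivial
extension of $k\oplus X$ by $q$ copies of the module $Y\oplus Z$.

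If $B=(B_j)$ is a tuple of operators on a finite-dimensional vector space $V\ne0$
over an extension field $\kappa$ of $k$, we write
\[
\mu(B)=\sum_j\mu_j\otimes B_j\colon\ Y\otimes V\to Z\otimes V .
\]
\end{constr}

Our example has $p=4$ and $\dim Y=\dim Z=9$. The three spaces have the bases
\[
X\colon\ x_0,x_1,x_2,x_3;\qquad
Y\colon\ y_{l0},y_{l1},y_{l2};\qquad
Z\colon\ w_l,z_{l1},z_{l2}\qquad(l=0,1,2).
\]
The matrix $\mu$ is given by
\begin{equation}\label{eq:mu}
\begin{aligned}
y_{l0}&\longmapsto x_l\,w_0+x_3\,z_{l1},\\
y_{l1}&\longmapsto x_l\,w_1+x_0\,z_{l1}+x_3\,z_{l2},\\
y_{l2}&\longmapsto x_l\,w_2+x_0\,z_{l2}.
\end{aligned}
\end{equation}
The images of $\mu_1$ and $\mu_3$ span $Z$, so Construction~\ref{con:ring}
applies.

\begin{thm}\label{thm:example}
Let $k$ be any field, let $\mu$ be as in \eqref{eq:mu}, and let $q\ge5$. Then
$R(\mu,q)$ is absolutely Koszul and does not have the Backelin--Roos property.
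Its Hilbert series is $1+(4+9q)t+9q\,t^2$.
\end{thm}

The proof rests on two lemmas. The first one holds for every $\mu$.

\begin{lem}\label{lem:ring}
Let $R=R(\mu,q)$ be as in Construction~\ref{con:ring}.
\begin{enumerate}
\item[(i)] If $\mu(B)$ is surjective, then $\sum_jx_j\otimes B_j$ is a Conca
matrix of $R$.
\item[(ii)] Let $A=\sum_jx_j\otimes B_j+A'$ be a Conca matrix of $R$, where
$A'\in Y^q\otimes\End_\kappa(V)$. Then
\[
q\cdot\dim_\kappa\coker\mu(B)\le p\cdot\dim_\kappa V .
\]
\end{enumerate}
\end{lem}

\begin{proof}
On $Y^q\otimes V$, the element $\sum_jx_j\otimes B_j$ acts as the direct sum of
$q$ copies of $\mu(B)$. Its square is zero because $X\cdot X=0$. This proves (i).

In (ii), the element $A'$ annihilates $Y^q\otimes V$. Hence
$(R_2\otimes V)/A(Y^q\otimes V)$ is the direct sum of $q$ copies of
$\coker\mu(B)$. Since $A(R_1\otimes V)=R_2\otimes V$, this space is a quotient of
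$X\otimes V$.
\end{proof}

The matrix \eqref{eq:mu} is designed to detect whether a certain operator
satisfies a quadratic equation.

\begin{lem}\label{lem:rank}
Let $\mu$ be as in \eqref{eq:mu}.
\begin{enumerate}
\item[(i)] There is a tuple $B$ of $3\times3$ matrices over the algebraic closure
of $k$ such that $\mu(B)$ is surjective.
\item[(ii)] If $B_0^2$, $B_3^2$ and $B_0B_3+B_3B_0$ are scalars, then
$\dim_\kappa\coker\mu(B)\ge\dim_\kappa V$.
\end{enumerate}
\end{lem}

\begin{proof}
The dual of $\coker\mu(B)$ consists of the tuples of linear forms
$\omega_0,\omega_1,\omega_2,\zeta_{l1},\zeta_{l2}$ on $V$ that satisfy, for
$l=0,1,2$,
\begin{align*}
\omega_0B_l+\zeta_{l1}B_3&=0,\\
\omega_1B_l+\zeta_{l1}B_0+\zeta_{l2}B_3&=0,\\
\omega_2B_l+\zeta_{l2}B_0&=0 .
\end{align*}
Assume for the moment that $B_0$ is invertible, and put $C=-B_3B_0^{-1}$ and
$G_l=B_lB_0^{-1}$. The last two equations say that $\zeta_{l2}=-\omega_2G_l$ and
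$\zeta_{l1}=-\omega_1G_l-\omega_2G_lC$. After this substitution the system
becomes
\begin{equation}\label{eq:system}
\omega_0G_l+\omega_1G_lC+\omega_2G_lC^2=0\qquad(l=0,1,2).
\end{equation}

(i) Let $S$ be the permutation matrix of a $3$-cycle, and let $c_0,c_1,c_2$ be
distinct scalars. Take $B_l=S^l$ for $l=0,1,2$ and $B_3=-\diag(c_0,c_1,c_2)$.
Multiplying \eqref{eq:system} on the right by $S^{-l}$ gives
\[
\sum_{i=0}^2\omega_i\,(S^lCS^{-l})^i=0 .
\]
The matrices $S^lCS^{-l}$ are diagonal. As $l$ varies, each diagonal entry runs
through $c_0,c_1,c_2$. Thus, for every standard basis vector $v$, the polynomial
$\sum_{i=0}^2\omega_i(v)\tau^i$ has three distinct roots. It follows that all
$\omega_i$ vanish, and so $\mu(B)$ is onto.

(ii) Write $B_0^2=a$, $B_3^2=b$ and $B_0B_3+B_3B_0=g$. Suppose first that
$a\ne0$. Then $C=-a^{-1}B_3B_0$, and
\[
a^2C^2=B_3(g-B_3B_0)B_0=-ag\,C-ab .
\]
Hence $aC^2+gC+b=0$. For every linear form $\omega$ on $V$, the triple
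$(b\omega,g\omega,a\omega)$ therefore solves \eqref{eq:system}. This gives the
inequality.

In general, replace $B$ by $B\oplus(-B)$, which doubles both sides of the
inequality. The involution $\sigma$ that exchanges the two summands anticommutes
with every $B_j$. Now extend scalars to $\kappa(\varepsilon)$, where
$\varepsilon$ is an indeterminate, and replace $B_0$ by $B_0+\varepsilon\sigma$.
This changes $a$ to $a+\varepsilon^2\ne0$ and preserves $b$ and $g$. So the
inequality holds for the new tuple. The rank of a matrix cannot increase under
the specialization $\varepsilon=0$, and thus the inequality holds for $B$ as
well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
The Hilbert series is clear from the construction. By Lemmas~\ref{lem:rank}(i)
and \ref{lem:ring}(i), the algebra $R=R(\mu,q)$ has a Conca matrix. Hence it is
Koszul and absolutely Koszul by Theorem~\ref{thm:abs}.

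Suppose that $R$ has the Backelin--Roos property. Theorem~\ref{thm:BR}(i)
provides a Conca matrix of Clifford type, acting on some $V\ne0$. Let $B_j$ be
its coefficient of $x_j$. Lemmas~\ref{lem:rank}(ii) and \ref{lem:ring}(ii) give
\[
q\dim_\kappa V\le q\dim_\kappa\coker\mu(B)\le4\dim_\kappa V .
\]
This is impossible for $q\ge5$.
\end{proof}

\begin{rem}\
\begin{enumerate}
\item[(i)] The multiplication table of $R(\mu,q)$ has entries $0$ and $1$ and
does not depend on $k$. In particular, the Backelin--Roos property cannot be
restored by extending the ground field.
\item[(ii)] The Hilbert series and the Betti numbers of $k$ cannot detect this
failure. Indeed, let $\mu'$ be $x_0$ times the identity matrix of size $9$, with
$X$ as before. Then $R(\mu',q)$ has the same Hilbert series as $R(\mu,q)$, and
$x_0$ is a Conca matrix of size one. So $R(\mu',q)$ is Koszul, and over an
infinite field it has the Backelin--Roos property by Theorem~\ref{thm:BR}(ii).
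\end{enumerate}
\end{rem}

\section{Generalized Golod rings}\label{sec:level}

Let $\pi(R)=\bigoplus_{i\ge1}\pi^i(R)$ be the homotopy Lie algebra of a local
ring $R$. Its components are finite-dimensional, and its universal enveloping
algebra is $\Ext_R(k,k)$ (see \cite[Section 10]{Av98}). The ring $R$ is
\emph{generalized Golod of level at most $s$} if the graded Lie algebra
$\pi^{>s}(R)$ is free \cite{Av94}. Rings with the Backelin--Roos property satisfy
this condition for $s=2$ (see \cite{Av86,Av94}). The next theorem therefore gives
a stronger negative answer to Question~\ref{q:main}, with less explicit algebras.

\begin{thm}\label{thm:level}
For every field $k$ and every $s\ge2$ there is a short absolutely Koszul
$k$-algebra that is not generalized Golod of level at most $s$.
\end{thm}

We use the description of the noncommutative rank by shrunk subspaces in the
following form.

\begin{thm}[\cite{FR,IQS}]\label{thm:nc}
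Let $\nu_1,\dots,\nu_p\colon L\to L'$ be linear maps of finite-dimensional vector
spaces over an algebraically closed field. Assume that
$\dim\sum_j\nu_j(L_0)\ge\dim L_0$ for every subspace $L_0$ of $L$. Then there are
square matrices $B_1,\dots,B_p$ of a common positive size such that
$\sum_j\nu_j\otimes B_j$ is injective.
\end{thm}

If the maps are defined over a perfect field, then it suffices to check the
hypothesis for subspaces defined over that field. To see this, consider
$h(L_0)=\dim L_0-\dim\sum_j\nu_j(L_0)$ over the algebraic closure. It satisfies
\[
h(L_0+L_1)+h(L_0\cap L_1)\ge h(L_0)+h(L_1).
\]
So there is a largest subspace on which $h$ attains its maximum. This subspace is
Galois stable, and hence it is defined over the given field.

Fix $s\ge2$. Let $X$ have the basis $x_1,x_2,x_3$, and let $S=k\oplus X$ with
$X\cdot X=0$. Then $\Ext_S(k,k)$ is the free associative algebra on the dual
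basis $\xi_1,\xi_2,\xi_3$, and $\pi(S)$ is the free graded Lie algebra on these
elements. Set
\[
C=U\bigl(\pi(S)/\pi^{>s}(S)\bigr).
\]
This graded algebra is defined over the prime field of $k$. By the
Poincar\'e--Birkhoff--Witt theorem, $\dim C_d$ is bounded by a polynomial in $d$.

Given $\mu$ as in Construction~\ref{con:ring} and a left $C$-module $W$, we write
\[
\mu^*_W=\sum_j\mu_j^*\otimes\xi_j\colon\ Z^*\otimes W\to Y^*\otimes W .
\]
The slow growth of $C$ provides a substitute for the matrix \eqref{eq:mu}.

\begin{lem}\label{lem:growth}
There is a matrix $\mu=x_1\mu_1+x_2\mu_2+x_3\mu_3$ as in
Construction~\ref{con:ring} such that $\mu(B)$ is surjective for some tuple $B$
and $\mu^*_C$ is not injective.
\end{lem}

\begin{proof}
Both properties persist under field extension, so we may assume that $k$ is a
prime field. For a subspace $N$ of $C_d$, put $N^+=\xi_1N+\xi_2N+\xi_3N$ and
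\[
K(N)=\{(u_1,u_2,u_3)\in N^3 : \xi_1u_1+\xi_2u_2+\xi_3u_3=0\}.
\]
Then $\dim K(N)=3\dim N-\dim N^+$. Since $C$ does not grow exponentially, there
is an integer $d\ge0$ with $\dim C_{d+1}<2\dim C_d$. For this $d$ we have
$\dim K(C_d)>\dim C_d$. Choose a subspace $Z$ of $C_d$ that is minimal with the
property $\dim K(Z)>\dim Z$. Note that $Z\ne0$. Let $Y=K(Z)$, and let
$\mu_j\colon Y\to Z$ be the projection onto the $j$th coordinate.

The inclusion $Z\to C_d$ is a nonzero element of $\Hom_k(Z,C)=Z^*\otimes C$. Its
image under $\mu^*_C$ sends $(u_1,u_2,u_3)\in Y$ to $\sum_j\xi_ju_j=0$. Thus
$\mu^*_C$ is not injective.

Now let $L_0$ be a nonzero subspace of $Z^*$, and let $N\subsetneq Z$ be its
annihilator. The annihilator of $\sum_j\mu_j^*(L_0)$ in $Y$ is $Y\cap N^3=K(N)$.
By the minimality of $Z$ we have $\dim K(N)\le\dim N$. Hence
\[
\dim\sum_j\mu_j^*(L_0)=\dim K(Z)-\dim K(N)>\dim Z-\dim N=\dim L_0 .
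\]
Apply Theorem~\ref{thm:nc} to the maps $\mu_j^*$ and transpose. This yields a
tuple $B$ over the algebraic closure of $k$ for which $\mu(B)$ is surjective. In
particular, $Z=\sum_j\mu_j(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:level}]
Take $\mu$ from Lemma~\ref{lem:growth}, and choose a nonzero element
$u\in Z^*\otimes C_d$ in the kernel of $\mu^*_C$. For every $q$, the algebra
$R=R(\mu,q)$ is Koszul and absolutely Koszul by Lemma~\ref{lem:ring}(i) and
Theorem~\ref{thm:abs}. Denote Hilbert series by $H$. We show that freeness of
$\pi^{>s}(R)$ implies
\begin{equation}\label{eq:bound}
q\le3\cdot2^{d+1}H_C(1/2).
\end{equation}
The right-hand side is finite and independent of $q$, so this will prove the
theorem.

Put $E=\Ext_R(k,k)$, $E'=U(\pi^{>s}(R))$ and
\[
W=E\otimes_{E'}k=U\bigl(\pi(R)/\pi^{>s}(R)\bigr).
\]
By the Poincar\'e--Birkhoff--Witt theorem, $E$ is free as a right $E'$-module. If
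$\pi^{>s}(R)$ is free, then $E'$ is a free associative algebra, and so
\[
\Tor_2^E(k,W)\cong\Tor_2^{E'}(k,k)=0 .
\]

Since $R$ is Koszul, $E$ is its quadratic dual. It is generated by $R_1^*$, and
its relations are the image of the map $R_2^*\to R_1^*\otimes R_1^*$ dual to
multiplication. Moreover, the right $E$-module $k$ is resolved by the Koszul
complex
\[
0\to R_2^*\otimes E\to R_1^*\otimes E\to E
\]
(see \cite[Chapter 2]{PP}). The vanishing of $\Tor_2^E(k,W)$ thus means that the
map
\[
(Z^*)^q\otimes W\longrightarrow
\bigl((Y^*)^q\otimes W\bigr)\oplus\bigl(X^*\otimes W\bigr)
\]
is injective. An element $\zeta$ in one of the copies of $Z^*$ corresponds to the
relation $\sum_j(\mu_j^*\zeta\otimes\xi_j+\xi_j\otimes\mu_j^*\zeta)$. So the
first component of the map is the direct sum of $q$ copies of $\mu^*_W$. The
second component therefore restricts to an injection
\begin{equation}\label{eq:inj}
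(\ker\mu^*_W)^q\longrightarrow X^*\otimes W,
\end{equation}
which raises the degree in $W$ by one.

The algebra $S$ is a retract of $R$. Hence the map
$\pi(S)/\pi^{>s}(S)\to\pi(R)/\pi^{>s}(R)$ induced by $R\to S$ is split injective.
Again by the Poincar\'e--Birkhoff--Witt theorem, $W$ is a free graded left
$C$-module. Let $\mathcal B$ be a homogeneous basis. Its generating series is
$H_W(t)/H_C(t)$. The elements $ub$ with $b\in\mathcal B$ are linearly independent
over $k$, and they lie in $\ker\mu^*_W$. Now \eqref{eq:inj} gives the
coefficientwise inequality
\[
q\,t^{d+1}\,\frac{H_W(t)}{H_C(t)}\le3H_W(t).
\]
The algebras $C$ and $W$ have polynomial growth, so all these series converge at
$t=1/2$. Evaluating there and dividing by $H_W(1/2)$, we obtain
\eqref{eq:bound}.
\end{proof}

\end{document}
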